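\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathcal{H}}
\newcommand{\M}{\mathscr{M}_{\N}}
\newcommand{\CM}{\overline{\mathscr{M}}_{\N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Multiplication tables and the dimension of $\M$]
{Multiplication tables and upper bounds for the dimension of moduli
spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, 14H20, 14H55}
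\keywords{Weierstrass semigroups, moduli of curves, structure constants}

\begin{abstract}
We give a short, self-contained proof of the Contiero--St\"ohr upper bound
for the dimension of the moduli space of pointed Gorenstein curves with a
given symmetric Weierstrass semigroup. The associative law replaces the
syzygies of the canonical curve, and the resulting bound holds for
nonsymmetric semigroups as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ be a numerical semigroup of genus $g$, and let $\M$ parametrize the
smooth pointed curves with Weierstrass semigroup $\N$. When $\M$ is nonempty,
its dimension has been bounded from below by Eisenbud and Harris \cite{EH}
and by Pflueger \cite{Pf}. A formula of Deligne \cite{De} bounds it from
above, by $2g-1$ if $\N$ is symmetric.

For symmetric $\N$, Contiero and St\"ohr \cite{CS} realized the larger moduli
space $\CM$ of integral Gorenstein curves as the projectivization of an
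explicit quasi-cone. From its equations they extracted a quadratic quasi-cone
$\Q_{\N}$, and proved \cite[Theorem 3.1]{CS} that
\[
\dim\CM\leq\dim\proj(\Q_{\N}).
\]
The work lies in the construction, which builds on \cite{Ol} and \cite{St}.
It uses the canonical embedding, monomial bases of the pluricanonical systems,
a Gr\"obner basis for the canonical monomial curve, and the lifting of
syzygies. The construction was later interpreted through Pinkham's equivariant
versal deformation \cite{Pi}; see \cite{CFSV} and \cite{Ste}. Another
construction, by the Krichever map and Gr\"obner bases, is due to Polishchuk
\cite{Po}.

We use none of these tools. If $x$ is a function of least positive pole order
at the marked point, then the affine ring of the curve is a free
$\kk[x]$-module, and the curve is determined by a finite multiplication table.
The only condition on the table is associativity. In Section \ref{tables}
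this gives $\CM$ by equations $\delta c+q(c)=0$, with $\delta$ linear and $q$
quadratic, both in closed form (cf.\ Theorem \ref{moduli}). In Section
\ref{bound} we read off the quadratic quasi-cone and the upper bound (cf.\
Theorem \ref{ubound}). We then check that this quasi-cone embeds in $\Q_{\N}$,
which gives the theorem of Contiero and St\"ohr exactly as they state it
(cf.\ Theorem \ref{compare}). Their description of the canonical ideal is
neither used nor reproved. In the last section we recover by hand their
application, the bound $8\tau+5$ for the semigroups
$\pair{6,6\tau+2,6\tau+3,6\tau+4,6\tau+5}$ (cf.\ Theorem \ref{family}).

Several ingredients are borrowed. Splitting the associative law into a linear
and a quadratic part goes back to Gerstenhaber \cite{Ge}. Konopelchenko and
Ortenzi \cite{KO} describe curves by infinite associative multiplication
tables. Bases over $\kk[x]$ are classical, and are used together with
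syzygies in \cite[Section 4]{CS}, \cite{CFSV} and \cite{Ste}, the works closest
to this one. The step from the equations to the inequality is the tangent cone
argument of \cite{CS}, written as a degeneration.

\section{On the construction of $\CM$ by multiplication tables}\label{tables}

Let $\N$ be any numerical semigroup of genus $g\geq1$, let $m$ be its least
positive element, and let $\Ap=\{a\in\N \mid a-m\notin\N\}$ be its Ap\'ery set.
Each element of $\N$ is uniquely of the form $jm+a$ with $j\geq0$ and
$a\in\Ap$. We work over an algebraically closed field $\kk$ such that
\begin{equation}\label{char}
m\neq0 \text{ in }\kk,\qquad\text{and}\qquad
a\neq0\text{ in }\kk\text{ for some }a\in\Ap .
\end{equation}

By a \emph{pointed curve} we mean a complete integral curve $\C$ with a smooth
point $P$ whose Weierstrass semigroup is $\N$. By Riemann--Roch its arithmetic
genus is $g$. If $\N$ is symmetric, that is, if $2g-1$ is a gap, then $\C$ is
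automatically Gorenstein. Indeed, $\LO((2g-2)P)$ has $h^0=g$ and so $h^1=1$.
Hence it injects into the dualizing sheaf, and the injection is an isomorphism
because the two Euler characteristics agree.

For a $\kk$-algebra $B$, the ring $B[\N]=\bigoplus_{n\in\N}Bt^n$ is free over
$B[x]$, where $x:=t^m$, with basis $t^a$ $(a\in\Ap)$. A \emph{table} over $B$
is a commutative $B[x]$-bilinear product
\[
f*h=fh+c(f,h)
\]
on $B[\N]$, with unit $1$, such that
\[
c(t^a,t^b)=\sum_{n\in\N,\ n<a+b}c_{abn}\,t^n\qquad(a,b\in\Ap,\ 0<a\leq b).
\]
The $c_{abn}$ are arbitrary. Giving them the weights $a+b-n>0$, we regard
tables as the $B$-valued points of a weighted vector space $V$. The
corresponding $\G$-action is conjugation by $t\mapsto\lambda t$. A table is
associative if and only if $\delta c+q(c)=0$, where
\begin{align*}
\delta c\,(e,f,h)&=c(e,f)\,h+c(ef,h)-e\,c(f,h)-c(e,fh),\\
q(c)(e,f,h)&=c(c(e,f),h)-c(e,c(f,h)),
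\end{align*}
and $e,f,h$ run through the $m$ basis elements $t^a$.

A \emph{frame} is a system of elements
\[
x+d,\qquad e_a=t^a+\sum_{n\in\N,\ n<a}d_{an}t^n\quad(a\in\Ap),
\]
where $d,d_{an}\in B$ are given the weights $m$ and $a-n$. We identify it with
the $B$-linear map $u\colon x^jt^a\mapsto(x+d)^je_a$. These are precisely the
linear maps such that each $u(t^n)$ is monic of degree $n$ and
$u(xf)=(x+d)u(f)$ for some $d$ and all $f$. So the frames form a group $U$,
which is an affine space. It acts on all tables, associative or not: the table
$c^u$ is the product $u^{-1}(uf*uh)$, that is, $c$ written in the frame $u$.

\begin{lem}\label{slice}
There is a subspace $S\subseteq V$, defined by the vanishing of $\dim U$ of the
coordinates $c_{abn}$, such that $S\times U\to V$, $(c,u)\mapsto c^u$, is an
isomorphism.
\end{lem}

\begin{proof}
Conjugating by $t\mapsto\lambda t$ shows that $c^u_{abn}$ is a
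quasi-homogeneous polynomial of weight $a+b-n$ in the coordinates of $c$ and
$u$. The linear part of $c^u$ is $c+\partial D$, where $D$ is the part of $u$
that is linear in $(d,d_{an})$, and
\[
\partial D(f,h)=D(f)\,h+f\,D(h)-D(fh).
\]
Suppose that $\partial D=0$. Then $D$ is a derivation of $\kk[\N]$. It extends
to $\kk(t)$ and satisfies $D(t^m)=d$, whence $D(t^a)=\frac{a}{m}\,d\,t^{a-m}$.
As $a-m\notin\N$ for $a\in\Ap$, condition \eqref{char} forces $d=0$. Thus
$D=0$, and all $d_{an}$ vanish too.

We may therefore choose $\dim U$ coordinates of $\partial D$ that are
independent linear forms in $(d,d_{an})$, and let $S$ be the zero set of these
coordinates in $V$. Now $S\times U\to V$ has an invertible linear part. In each
weight $w$ it is an invertible linear function of the variables of weight $w$
plus a polynomial in those of smaller weight. It has a polynomial inverse by
induction on $w$.
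\end{proof}

\begin{thm}\label{moduli}
Let $\X\subseteq S$ be the closed subscheme defined by $\delta c+q(c)=0$. Then
the $\G$-orbits in $\X(\kk)$ are in bijection with the isomorphism classes of
pointed curves.
\end{thm}

\begin{proof}
Given $(\C,P)$ and a local parameter $\pi$ at $P$, choose $x$ and $e_a$
$(a\in\Ap)$ in $R=H^0(\C\setminus\{P\},\LO)$ with leading terms $\pi^{-m}$ and
$\pi^{-a}$. The pole orders of the products $x^je_a$ run once through $\N$, so
these products form a basis of $R$. Identifying $x^je_a$ with $t^{jm+a}$ turns
the multiplication of $R$ into an associative table, and pole orders into
degrees.

Conversely, let $R=(\kk[\N],*)$ be given by an associative table. Degrees add
under $*$, so $R$ is a domain, and $-\deg$ extends to a valuation of its
fraction field with value group $\mathbb{Z}$. This field has degree $m$ over
$\kk(x)$, and the valuation has ramification index $m$ over $x=\infty$. It is
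therefore the only place over $x=\infty$. Since $R$ is finite over $\kk[x]$,
the curve $\Spec R$ is completed by a single smooth point $P$, at which the
pole order is $\deg$. The two constructions are mutually inverse, because
$\C\setminus\{P\}$ is affine.

An isomorphism of pointed curves is thus a degree-preserving isomorphism $u$
of their algebras. On leading terms it induces a graded automorphism of
$\kk[\N]$, necessarily of the form $t\mapsto\lambda t$. After acting by $\G$ we
may assume $\lambda=1$. Then $u(x)=x+d$ and $u(xf)=(x+d)u(f)$, so $u\in U$.
Hence the isomorphism classes are the orbits of $U\rtimes\G$ on the associative
tables. By Lemma \ref{slice}, each $U$-orbit meets $S$ exactly once.
\end{proof}

The vertex of $\X$ is the monomial curve. Discarding it, as in \cite{CS}, we
obtain
\[
\CM=\proj(\X):=(\X\setminus\{0\})/\G .
\]

\section{The upper bound}\label{bound}

A \emph{quasi-cone} $\Y$ is a subscheme of a vector space with positive
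weights, defined by a vector $\varrho=\varrho^{(1)}+\varrho^{(2)}+\cdots$ of
quasi-homogeneous polynomials, where $\varrho^{(j)}$ has ordinary degree $j$.
Its \emph{quadratic quasi-cone} is
\[
\Q(\Y):=\{v \mid \varrho^{(1)}(v)=0,\ \varrho^{(2)}(v)\in\im\varrho^{(1)}\}.
\]

\begin{thm}\label{ubound}
Every quasi-cone satisfies $\dim\Y\leq\dim\Q(\Y)$. In particular, for every
numerical semigroup satisfying \eqref{char},
\[
\dim\CM\leq\dim\proj(\Q(\X)),\quad\text{where}\quad
\Q(\X)=\{c\in S\mid \delta c=0,\ q(c)\in\delta(S)\}.
\]
\end{thm}

\begin{proof}
Take a component $\Y_0$ of maximal dimension. It is $\G$-invariant and so
contains $0$. The closure of
$\{(v,\lambda)\mid\lambda\neq0,\ \lambda v\in\Y_0\}$, where $\lambda v$ is the
ordinary scalar multiple, is irreducible of dimension $\dim\Y+1$ and contains
$(0,0)$. On this closure we have
\[
\varrho^{(1)}(v)+\lambda\varrho^{(2)}(v)+\cdots=0,\qquad
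\varrho^{(2)}(v)+\lambda\varrho^{(3)}(v)+\cdots\in\im\varrho^{(1)}.
\]
Its section by $\lambda=0$ therefore lies in $\Q(\Y)$, and has dimension
$\dim\Y$ by the principal ideal theorem.
\end{proof}

The rest of this section shows that this bound implies the one in \cite{CS},
which is expressed in other coordinates. Note that $v\in\Q(\Y)$ if and only if
$\varepsilon v+\varepsilon^2v'$ is a point of $\Y$ over
$\kk[\varepsilon]/(\varepsilon^3)$ for some $v'$. So $\Q(\Y)$, as a subset of
the tangent space at the vertex, does not depend on the equations. Moreover, a
closed embedding of quasi-cones preserving the vertex induces a linear
embedding of their quadratic quasi-cones.

Put $F=2g-1$, $N=2g-2$ and $K=\N\cap[0,N]$. The hypotheses of \cite{CS}, which
we now adopt, are the following: $\N$ is symmetric (so $n\in\N$ if and only if
$F-n\notin\N$), $3<m<g$, $\N\neq\pair{4,5}$, and distinct elements of $K$ are
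distinct in $\kk$. They imply \eqref{char}: since $N-1,N\in K$, the set $K$
contains $0$, $m$ and a nonzero element of $\Ap$.

The coordinates of \cite{CS} rest on a fact due to Oliveira \cite{Ol}. We
include a proof.

\begin{lem}\label{gaps}
Each $s\in\N$ with $N\leq s\leq2N-2$ is a sum of two nongaps smaller than $N$.
Consequently each nongap $s\leq2N$ is a sum of two elements of $K$.
\end{lem}

\begin{proof}
By symmetry we must write $\sigma=2F-s\geq4$ as a sum of two gaps $\geq2$.
Suppose this is impossible. Since $2,\dots,m-1$ are gaps, $\sigma\geq2m-1$. Put
$r=s-F$, so that $r=-1$ or $r\geq1$. From $\sigma=(F-a)+(a-r)$ we get
\begin{equation}\label{shift}
a\in\N,\quad r+2\leq a\leq F-2\quad\Longrightarrow\quad a-r\in\N .
\end{equation}
If $r=-1$, then $m,m+1,\dots,F-1$ are all nongaps and $m=g$, which is excluded.

Let $r\geq1$. Apply \eqref{shift} to the $m-2$ consecutive nongaps
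$F-m+1,\dots,F-2$, and repeat as long as the least of them is $\geq r+2$. This
happens at least once. Since $r+2\notin\N$ by \eqref{shift}, we end with $m-2$
consecutive nongaps not exceeding $\min(r+1,F-2-r)<F/2$. Their pairwise sums
are $2m-5$ consecutive nongaps below the gap $F$. Hence $2m-5<m$, and $m=4$.

Now $5\notin\N$, as $\pair{4,5}$ and $\pair{4,5,6}$ are excluded. Applying
\eqref{shift} to the multiple of $4$ in $[r+2,r+5]$ shows that $4\mid r$. By
symmetry $\Ap=\{0,b,b',F+4\}$ with $b+b'=F+4$. So $b-4$ and $b'-4$ are gaps
$\geq2$, whose sum $F-4$ is at least $\sigma=F-r$ and congruent to it modulo
$4$. While the sum exceeds $\sigma$ it is at least $11$, and subtracting $4$
from the larger summand leaves a gap $\geq2$. We arrive at $\sigma$, a
contradiction.
\end{proof}

We recall the definition of $\Q_{\N}$. For each nongap $s\leq2N$ one lists the
partitions $s=a_{si}+b_{si}$ $(i=0,1,\dots)$ into two elements of $K$, and forms
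the quadrics
\[
F_{si}=X_{a_{si}}X_{b_{si}}-X_{a_{s0}}X_{b_{s0}}
-\sum_{n\in\N,\ n<s}\gamma_{sin}X_{a_{n0}}X_{b_{n0}}\qquad(i\geq1).
\]
Here $X_n$ has weight $n$ and the indeterminate $\gamma_{sin}$ has weight $s-n$.
Three steps follow.

(a) The substitutions $X_n\mapsto X_n+\sum_{l\in K,\,l<n}\kappa_{nl}X_l$ are used
to normalize to zero as many $\gamma_{sin}$ of each weight $w$ as there are
$\kappa_{nl}$ with $n-l=w$, in such a way that no freedom remains. This means
that the $\kappa_{nl}$ of weight $w$ enter the selected $\gamma_{sin}$ of weight
$w$ through an invertible constant matrix. (Otherwise a kernel vector of the
largest possible weight, corrected in the higher weights, would give a second
normalization of the monomial curve.)

(b) One chooses certain elements $\sum_n\varrho_nZ_n$ of the ideal generated by
the normalized $F_{si}$, where $Z_n$ is a monomial of weight $n$ in the $X_l$
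and $\varrho_n$ is a quasi-homogeneous polynomial in the $\gamma_{sin}$. All the
$\varrho_n$ together define a quasi-cone $\Y_{\N}$. In \cite{CS} these elements
come from syzygies; the choice is irrelevant to us.

(c) One eliminates variables until no linear terms are left. The quadratic
parts of the remaining equations define $\Q_{\N}$. In other words,
$\Q_{\N}=\Q(\Y_{\N})$.

\begin{thm}\label{compare}
Assigning to a pointed curve its normalized coefficients $\gamma_{sin}$ defines
a $\G$-equivariant closed embedding $\X\hookrightarrow\Y_{\N}$. Hence
\[
\dim\CM\leq\dim\proj(\Q(\X))\leq\dim\proj(\Q_{\N}).
\]
\end{thm}

\begin{proof}
Let $B$ be the graded coordinate ring of $\X$, and multiply in $B[\N]$ by the
tautological table. For $n\in K$ put $x_n=t^n+\sum_{l<n}\kappa_{nl}t^l$. A
monomial of weight $n$ in the $x_l$ is monic of degree $n$. Hence there are
unique $\gamma_{sin}\in B[\kappa]$, of weight $s-n$, for which all $F_{si}$
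vanish at $X_l=x_l$. By (a) and induction on the weight, we can choose
$\kappa_{nl}\in B$ of weight $n-l$ so that the selected $\gamma_{sin}$ vanish.
Monomials of distinct weights in the $x_l$ are linearly independent over $B$,
so the $\gamma_{sin}\in B$ satisfy the equations in (b). This defines
$\X\to\Y_{\N}$.

We must show that the $\gamma_{sin}$ generate the algebra $B$. By induction on
the weight, it suffices to show that the tautological table $c$ becomes zero
over $\bar B=B/(\gamma_{sin})$. Over $\bar B$ the product $x_ax_b$ depends only
on $a+b$. The $x_n$ are monic, so they are not zero divisors, and we may form
$\theta=x_N/x_{N-1}$ in the total ring of fractions. For $n\in K$ with
$n\leq N-2$, Lemma \ref{gaps} gives $x_nx_N=x_ax_b$ with $a,b>n$. By descending
induction, $x_n=x_N\theta^{n-N}$ for all $n\in K$. As $x_0=1$, this says
$x_n=\theta^n$.

Each $a\in\Ap$ satisfies $a\leq F+m\leq2N$, and so $\theta^a$ is a product of
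two of the $x_n$. Thus $\theta^m$ and the $\theta^a$ form a frame $u$ over
$\bar B$, with $u(t^n)=\theta^n$ for all $n\in\N$. Then $c^u=0$, and Lemma
\ref{slice} gives $c=0$. The inequalities now follow from Theorem \ref{ubound}
and the induced embedding $\Q(\X)\hookrightarrow\Q_{\N}$.
\end{proof}

In \cite{CS} the model of $\CM$ is $\proj(\Y_{\N})$. The bound
$\dim\proj(\Q_{\N})$ holds for that model too, by the first assertion of
Theorem \ref{ubound}.

\section{Working with tables of multiplicity six}

Let $\N=\pair{6,6\tau+2,6\tau+3,6\tau+4,6\tau+5}$ with $\tau\geq1$. As in
\cite[Section 4]{CS}, we assume only that the characteristic is not $2$ or $3$,
which gives \eqref{char}. Fix an associative table, and write its product
without the star. A frame consists of $x$ and a basis $1,y_0,y_1,y_2,y_3,z$,
with $\deg y_i=6\tau+2+i$ and $\deg z=12\tau+7$.

Let $\varphi(f)\in\kk[x]$ be the coefficient of $z$ in $f$. It does not depend
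on the frame. Put $\pair{f,h}=\varphi(fh)$. We have
\begin{equation}\label{degree}
6\deg_x\varphi(f)\leq\deg f-(12\tau+7),
\end{equation}
with equality, and the same leading coefficient, if $\deg f\equiv1\pmod 6$. So
the $\pair{y_i,y_j}$ are constants, equal to $0$ for $i+j<3$ and to $1$ for
$i+j=3$. Call a frame \emph{adapted} if
\[
\pair{y_i,y_j}=0\ \ (i+j\neq3),\qquad z=y_0y_3,\qquad
\pair{z,y_i}=0\ \ (i=0,\dots,3).
\]
Let $\Z\subseteq V$ be the closed set of associative tables whose standard
frame is adapted.

\begin{lem}\label{adapted}
$\dim\Z\geq\dim\X+3$.
\end{lem}

\begin{proof}
Starting from any frame, make the successive replacements
\begin{gather*}
y_2\mapsto y_2-\tfrac12\pair{y_2,y_2}y_1,\qquad
y_3\mapsto y_3-\pair{y_1,y_3}y_2-\pair{y_2,y_3}y_1,\\
y_3\mapsto y_3-\tfrac12\pair{y_3,y_3}y_0 .
\end{gather*}
This achieves the first condition. Adding $r_i\in\kk[x]$ to $y_i$ preserves it,
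and changes the four polynomials $\varphi(y_0y_3y_i)$ by $2r_0,r_1,r_2,2r_3$. So
we can make them vanish, and $\deg r_i<\deg y_i$ by \eqref{degree}. With
$z=y_0y_3$ the frame is adapted.

Beforehand we may add any constant to $x$, and any constant multiples of $y_0$
to $y_1$ and $y_2$. These three constants can be recovered from the resulting
$x$, from $y_1$ modulo $\kk[x]$, and from $y_2$ modulo $\kk[x]+\kk y_1$. So all
fibres of the projection $\Z\to\X$ given by Lemma \ref{slice} have dimension at
least $3$.
\end{proof}

For a table in $\Z$ we define sixteen polynomials $p_{ij}\in\kk[x]$ by
\begin{equation}\label{bicubic}
\varphi\bigl((y_0+\xi y_1+\eta y_2-\xi\eta\,y_3)^3\bigr)
=\sum_{i,j=0}^3\binom3i\binom3j\,p_{ij}\,\xi^i\eta^j .
\end{equation}
Put $\mu=p_{10}$, and consider the skew-symmetric matrix
\[
A=\begin{pmatrix}
0&p_{00}&p_{30}&3p_{11}&3p_{12}\\
&0&p_{20}&p_{01}&p_{02}\\
&&0&p_{31}&p_{32}\\
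&&&0&-p_{13}\\
&&&&0
\end{pmatrix}.
\]

\begin{lem}\label{pfaff}
The $p_{ij}$ determine the table. The Pfaffians of $A$ obtained by omitting the
indices $5,4,3,2,1$ are
$3\mu p_{21}$, $3\mu p_{22}$, $-\mu p_{03}$, $-\mu p_{33}$, $-\mu p_{23}$.
\end{lem}

These are five of the equations of the spinor variety, which appears in
connection with Gorenstein covers in \cite{Di}. Divisibility conditions of this
kind occur for other semigroups in \cite{Ste}; see also \cite{CFSV}.

\begin{proof}
Every $f$ can be written as
$f=\varphi(f)z+\sum_l\pair{f,y_l}y_{3-l}+\beta(f)$ with $\beta(f)\in\kk[x]$.
Setting $[f,h]=\sum_l\pair{f,y_l}\pair{h,y_{3-l}}$, we obtain
\begin{equation}\label{parseval}
\pair{f,h}=[f,h]+\beta(f)\varphi(h)\qquad\text{whenever }\varphi(f)=0 .
\end{equation}
The cubic monomials in the $y_i$ that contain $y_0y_3$ are killed by $\varphi$.
The other sixteen contribute to sixteen different terms of \eqref{bicubic}. So
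the $p_{ij}$ determine all $\varphi(y_iy_jy_k)$, and hence all brackets of
quadratic monomials. If $i+j\neq3$ and $k\notin\{3-i,j\}$, then
\eqref{parseval} gives
\begin{align*}
\beta(y_iy_j)&=[y_iy_k,y_jy_{3-k}]-[y_iy_j,y_ky_{3-k}],\\
\beta(y_1y_2-z)&=[y_0y_1,y_2y_3]-[y_0^2,y_3^2].
\end{align*}
Thus all products $y_iy_j$ are determined. So are, in turn,
$zy_k=(y_0y_k)y_3$ for $k\neq3$, $zy_3=y_0(y_3^2)$ and $z^2=y_0(zy_3)$.

For the second assertion put $v=y_0+\eta y_2$, $w=y_1-\eta y_3$ and
$f_i=\varphi(v^{3-i}w^i)=\sum_j\binom3jp_{ij}\eta^j$. The basis $v,w,y_2,y_3$
has the same Gram matrix as $y_0,\dots,y_3$, so it may be used to compute
brackets. By \eqref{parseval} we have $[v^2,w^2]=\varphi(v^2w^2)=[vw,vw]$, that
is,
\begin{multline*}
f_0\,\varphi(w^2y_3)+f_1\bigl(\varphi(w^2y_2)-2\varphi(vwy_3)\bigr)\\
-f_2\bigl(2\varphi(vwy_2)-\varphi(v^2y_3)\bigr)+f_3\,\varphi(v^2y_2)=0 .
\end{multline*}
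Multiplied by $-3$, and with a prime denoting $d/d\eta$, this reads
\[
\omega(f,f'):=f_0f_3'-3f_1f_2'+3f_2f_1'-f_3f_0'=0 .
\]
Let $\omega_{jk}$ be the value of the alternating form $\omega$ on the columns
$j$ and $k$ of $(p_{ij})$. Comparing coefficients of $\eta$ gives
\[
\omega_{01}=\omega_{02}=\omega_{03}+3\omega_{12}=\omega_{13}=\omega_{23}=0 .
\]
Exchanging $y_1$ with $y_2$ and $\xi$ with $\eta$ gives the same relations for
the values $\tilde\omega_{jk}$ on the rows. Written out, the equations
$\omega_{01}=\omega_{02}=\tilde\omega_{01}=\tilde\omega_{13}=0$ and
$\omega_{03}+3\omega_{12}=\tilde\omega_{03}+3\tilde\omega_{12}$ are the five
that we claimed:
\begin{align*}
3\mu p_{21}&=p_{00}p_{31}-p_{30}p_{01}+3p_{11}p_{20},\\
3\mu p_{22}&=p_{00}p_{32}-p_{30}p_{02}+3p_{12}p_{20},\\
\mu p_{03}&=p_{00}p_{13}+3p_{11}p_{02}-3p_{12}p_{01},\\
\mu p_{33}&=p_{30}p_{13}+3p_{11}p_{32}-3p_{12}p_{31},\\
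\mu p_{23}&=p_{20}p_{13}+p_{01}p_{32}-p_{02}p_{31}.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{family}
$\dim\CM\leq8\tau+5$.
\end{thm}

\begin{proof}
By \eqref{degree} we have $6\deg_xp_{ij}\leq6\tau-1+i+2j$. Moreover
$\mu=\varphi(y_0^2y_1)$ is monic of degree $\tau$, while
$p_{32}=\varphi(y_1y_3^2)$ and $-p_{13}=\varphi(y_2^2y_3)$ are monic of degree
$\tau+1$. The entry $p_{00}$ has degree $<\tau$, and the other seven entries of
$A$ above the diagonal have degree $\leq\tau$. By Lemma \ref{pfaff}, a point of
$\Z$ is therefore determined by $\mu$, the residue of $A$ modulo $\mu$, and nine
further constants. The Pfaffians of this residue vanish.

We claim that the skew-symmetric $5\times5$ matrices over
$\kk[\varepsilon]/(\varepsilon^n)$ with vanishing Pfaffians form a set of
dimension at most $7n$. (This is the count made in \cite[Corollary 4.5]{CS}.)
Consider those for which the least order of an entry is $j\leq n$. They are of
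the form $\varepsilon^jA'$ with $A'$ taken modulo $\varepsilon^{n-j}$, and so
depend on at most $10(n-j)$ parameters. This suffices if $2j\geq n$. Otherwise
some entry of $A'$, say $A'_{12}$, is a unit. The three Pfaffians containing it
determine $A'_{34},A'_{35},A'_{45}$ modulo $\varepsilon^{n-2j}$ from the other
entries. This leaves at most $10(n-j)-3(n-2j)\leq7n$ parameters, as claimed.

By the Chinese remainder theorem, for each fixed $\mu$ the residue of $A$ varies
in a set of dimension at most $7\tau$. Hence $\dim\Z\leq\tau+7\tau+9$, and Lemma
\ref{adapted} gives $\dim\CM=\dim\X-1\leq8\tau+5$.
\end{proof}

\end{document}
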